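# The Cartan formula and simple modules for the Lie algebra of vector fields on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig, Molev and Zhang proved that certain simple modules for the Lie algebra of vector fields on a 2-dimensional torus restrict to generalized Verma modules over a loop subalgebra. We give a short, self-contained proof. For integer values of the parameter, the Cartan formula produces a module of the required size. This bounds the weight multiplicities for the remaining values as well, and a Casimir operator shows that the bound is attained when the parameter is irrational.

**Mathematics Subject Classification (2020):** 17B66, 17B67, 17B69.

**Key words:** Lie algebra of vector fields, Cartan formula, generalized Verma modules.

## 0. Introduction.

The Lie algebra $\mathcal D=\operatorname{Der}\mathbb C[t_0^{\pm1},t_1^{\pm1}]$ has a family of simple modules $L_{\mathcal D}(\alpha,\beta,\gamma)$ that play the role of highest weight modules. In place of a highest weight vector, each has an infinite-dimensional top $T$ consisting of tensor densities on a circle. Berman and Billig [BB] proved that their weight multiplicities are finite, by an argument that does not compute them.

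Billig, Molev and Zhang [BMZ] computed the multiplicities for $\alpha\notin\mathbb Q$ and $\beta=-\alpha(\alpha+1)/2$. They showed that the module is then induced from $T$ over a loop subalgebra $\mathcal L\cong\mathbb C[t_0^{\pm1}]\otimes sl_2(\mathbb C)$:
$$L_{\mathcal D}(\alpha,\beta,\gamma)\cong U(\mathcal L_-)\otimes T.\tag{0.1}$$
Their proof finds the relations of degrees 2 and 3 in a vertex algebra, turns one of them into a system of non-commutative differential equations, and solves that system. It ends by applying the Shapovalov determinant formula of Khomenko and Mazorchuk [KM].

The shortest other route known to us comes from the work of Billig and Futorny [BF] on tori of any dimension. They use Billig's vertex operator realization [B1], which supplies for every $\alpha$ a $\mathcal D$-module with top $T$ and with the character of the right hand side of (0.1). Together with the determinant formula, this again gives (0.1). Both ingredients are substantial. In particular, the realization involves a Virasoro field and correction terms, and one has to verify that the anomalies in the commutators cancel.

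The proof below needs neither ingredient. We use no operator product expansions or normally ordered products, and beyond linear algebra we quote only the Poincaré–Birkhoff–Witt (PBW) theorem and the Jacobi triple product identity.

The main observation is that no $\mathcal D$-module has to be constructed for irrational $\alpha$. Define $p_3$ by
$$\sum_{s\ge0}p_3(s)b^s=\prod_{j\ge1}(1-b^j)^{-3}.\tag{0.2}$$
We need to know that the weight multiplicities at depth $s$ are at most $p_3(s)$. This is a bound on the rank of a matrix whose entries are polynomials in $\alpha$. It is therefore enough to check it for $\alpha=-1,-2,\ldots$, although the theorem excludes these values.

For these values there is a geometric model. Vector fields on the torus move the graphs of loops, and so they should act on differential forms on the loop space. We *define* this action by the Cartan formula
$$\rho(X)=Q\,\iota(X)+\iota(X)\,Q.\tag{0.3}$$
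Both the differential $Q$ and the contraction $\iota(X)$ are sums of products of supercommuting operators. Hence the usual proof that $\rho$ is a representation applies, and no anomaly has to be computed. Forms of degree $\ell$ give $\alpha=-\ell$, and the value of $\beta$ appears as $-(0+1+\dots+(\ell-1))$.

The opposite inequality comes from the Casimir operator of $\mathcal L$. A singular vector of depth $s$ in $U(\mathcal L_-)\otimes T$ forces $2s=k(k-1-2\alpha)$ for an integer $k$. For irrational $\alpha$ this means $s=0$.

The tools themselves are known. Our space of forms is a version of the chiral de Rham complex of Malikov, Schechtman and Vaintrob [MSV], interpreted through loop spaces in [KV]. The action of horizontal vector fields on it appears in [MS], and Cartan's relations for vector fields on the target appear in [LL] and [MST]. That all of $\mathcal D$ acts on it was deduced from vertex operator realizations in [BF] and [B2, Theorem 4.3]. Building Fock modules from the action of vector fields on trajectories is an idea used by Larsson [La]. The Casimir argument is standard (cf. [KK]), and Lemma 4.1 is a case of a theorem of Kostant [Ko]. What we add is the reduction to integer $\alpha$ and the direct construction of the whole $\mathcal D$-action by (0.3). We prove every statement that we use from this list.

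## 1. Bounded modules for vector fields on a torus.

Put $\mathcal R=\mathbb C[t_0^{\pm1},t_1^{\pm1}]$, $d_a=t_a\,\partial/\partial t_a$ and $e_m=t_1^md_1$, so that $[e_m,e_r]=(r-m)e_{m+r}$. We work with the Lie algebras
$$\mathcal D=\mathcal Rd_0\oplus\mathcal Rd_1\ \supset\ \mathcal H=\mathcal Rd_1\ \supset\ \mathcal L=\mathbb C[t_0^{\pm1}]\otimes\langle e_{-1},e_0,e_1\rangle .$$
The element $t_0^it_1^md_a$ has degree $(i,m)$. If $\mathcal S$ is one of these algebras, the sign of $i$ gives a decomposition $\mathcal S=\mathcal S_-\oplus\mathcal S_0\oplus\mathcal S_+$.

For $\alpha,\beta,\gamma\in\mathbb C$, let $T=T(\alpha,\beta,\gamma)$ be the $\mathcal D_0$-module with basis $v(n)$, $n\in\gamma+\mathbb Z$, and action
$$(t_1^md_1)v(n)=(n-\alpha m)v(n+m),\qquad (t_1^md_0)v(n)=\beta\,v(n+m).\tag{1.1}$$
Setting $\mathcal S_+T=0$ and inducing, we get the generalized Verma module $M_{\mathcal S}(T)=U(\mathcal S_-)\otimes T$.

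If $u\in U(\mathcal S_-)$ has degree $(-s,m)$, we say that $u\,v(n-m)$ has *depth* $s$ and *weight* $n$. The word "graded" refers to this pair of gradings. In $M_{\mathcal D}(T)$ the elements $d_0,d_1$ act on such a vector by $\beta-s$ and $n$, so all $\mathcal D$-submodules are graded. By the PBW theorem, the component of $M_{\mathcal L}(T)$ of depth $s$ and weight $n$ has dimension $p_3(s)$.

Suppose that $\alpha\ne0,-1$. Then $T$ is simple over $\mathcal H_0$, because its weight spaces are one-dimensional and
$$e_{m-r}e_rv(n)=(n-\alpha r)\big(n-\alpha m+(\alpha+1)r\big)v(n+m)$$
is non-zero for almost all $r$. Thus a graded submodule of $M_{\mathcal D}(T)$ or $M_{\mathcal H}(T)$ is proper exactly when it has zero intersection with $T$. The quotients by the largest such submodules are denoted by $L_{\mathcal D}(\alpha,\beta,\gamma)$ and $L_{\mathcal H}(\alpha,\gamma)$. We also write $M_{\mathcal L}(\alpha,\gamma)=M_{\mathcal L}(T)$.

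Our aim is to prove the following result.

**Theorem 1.1** ([BMZ, Theorem 1.2])**.** *Let $\alpha\in\mathbb C\setminus\mathbb Q$, $\beta=-\alpha(\alpha+1)/2$ and $\gamma\in\mathbb C$. The identity map of $T$ extends to isomorphisms*
$$L_{\mathcal D}(\alpha,\beta,\gamma)\cong L_{\mathcal H}(\alpha,\gamma)\cong M_{\mathcal L}(\alpha,\gamma),$$
*the first of $\mathcal H$-modules and the second of $\mathcal L$-modules. In particular, the action of $\mathcal L$ on $M_{\mathcal L}(\alpha,\gamma)$ extends to an irreducible action of $\mathcal D$.*

**Corollary 1.2.** *Keep the assumptions of Theorem 1.1.*

*(a) With $q_0,q_1$ recording the eigenvalues of $d_0,d_1$,*
$$\operatorname{char}L_{\mathcal D}(\alpha,\beta,\gamma)=q_0^{\beta}\Big(\sum_{n\in\gamma+\mathbb Z}q_1^n\Big)\prod_{j\ge1}(1-q_0^{-j})^{-3}.$$

*(b) This module is simple over $\mathcal L$ if and only if neither $\gamma+\alpha$ nor $\gamma-\alpha$ is an integer.*

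Part (a) is [BMZ, Corollary 1.3]. The introduction of [BMZ] describes the theorem as irreducibility over $\mathcal L$, and part (b) supplies the condition on $\gamma$ needed for that wording.

## 2. The Cartan formula in a Fock space.

Consider the space
$$F=q^\gamma\mathbb C[q^{\pm1}]\otimes\mathbb C[x_1,x_2,\ldots;\,y_{-1},y_{-2},\ldots]\otimes\Lambda(\theta_0,\theta_1,\ldots;\,\psi_{-1},\psi_{-2},\ldots).$$
The variables act by multiplication, with $\theta_j,\psi_j$ odd. For the missing indices put
$$x_j=-\frac{\partial}{\partial y_j},\quad \theta_j=\frac{\partial}{\partial\psi_j}\quad(j<0),$$
$$y_0=q\frac{\partial}{\partial q},\qquad y_j=\frac{\partial}{\partial x_j}\quad(j>0),\qquad \psi_j=\frac{\partial}{\partial\theta_j}\quad(j\ge0).$$
Brackets of operators on $F$ are supercommutators. The only non-zero brackets among the operators just defined are
$$[y_j,x_j]=1\ \ (j\neq0),\qquad [y_0,q]=q,\qquad[\psi_j,\theta_j]=1\ \ (j\in\mathbb Z).$$
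One may think of $\log q$ and the $x_j$ as the Fourier coefficients of $\log t_1$ along a loop, and of the $\theta_j$ as their differentials.

Give $x_j,\theta_j$ *energy* $j$, give $y_j,\psi_j$ energy $-j$, and give $q$ energy $0$. All energies in $F$ are non-negative, which has the following consequence.

$(*)$ *A product of pairwise supercommuting homogeneous operators kills the vectors of energy $N$ whenever one of its factors has energy less than $-N$.*

By $(*)$, each infinite sum of operators below has only finitely many non-zero terms on any given vector. We may therefore reorder these sums and take brackets term by term. For example, any infinite linear combination of distinct monomials in the $x_j$, all of the same energy, is an operator on $F$. Indeed, only finitely many of these monomials have a part with negative indices of energy at least $-N$.

Put $x(z)=\sum_{j\ne0}x_jz^j$. For $f\in\mathcal R$ define $f(z)$ by the multiplicative substitution
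$$t_0^it_1^m\ \mapsto\ z^iq^m\exp\big(m\,x(z)\big),$$
where the exponential is expanded as a formal series in the commuting $x_j$. The coefficient of $z^j$ on the right is an operator of energy $j-i$.

A prime will denote $z\,d/dz$, and $\partial_k$ will denote the derivation $[y_k,\,\cdot\,]$. The chain rule gives
$$f(z)'=(d_0f)(z)+(d_1f)(z)\,x'(z),\qquad \partial_kf(z)=z^k(d_1f)(z),\qquad\partial_kx'(z)=kz^k.\tag{2.1}$$

To a vector field $X=fd_1+gd_0\in\mathcal D$ we attach a series and a derivation:
$$\xi^X(z)=\sum_{j\in\mathbb Z}\xi^X_jz^j=f(z)-g(z)x'(z),\qquad \widehat X=\sum_{k\in\mathbb Z}\xi^X_k\,\partial_k .\tag{2.2}$$
The series $\xi^X$ measures how fast $X$ moves the graph of a loop in the $t_1$ direction. It is the characteristic of $X$ in the sense of [O, Section 5.1], and the next lemma is its classical property.

**Lemma 2.1.** *For $X,Y\in\mathcal D$ we have $\widehat X\xi^Y(z)-\widehat Y\xi^X(z)=\xi^{[X,Y]}(z)$.*

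**Proof.** Let $X=f_1d_1+g_1d_0$ and $Y=f_2d_1+g_2d_0$. We omit the argument $z$. By (2.1),
$$\widehat Xf=\xi^X\,d_1f=Xf-g_1f'\quad(f\in\mathcal R),\qquad \widehat Xx'=(\xi^X)'.$$
Hence
$$\begin{aligned}\widehat X\xi^Y&=(Xf_2-g_1f_2')-(Xg_2-g_1g_2')x'-g_2(f_1-g_1x')'\\&=Xf_2-(Xg_2)x'+\big\{(g_1g_2x')'-g_1f_2'-g_2f_1'\big\}.\end{aligned}$$
The expression in braces is symmetric in $X$ and $Y$, while $[X,Y]=(Xf_2-Yf_1)d_1+(Xg_2-Yg_1)d_0$. ∎

Now define two odd operators and their bracket:
$$Q=\sum_{j\in\mathbb Z}\theta_jy_j,\qquad\iota(X)=\sum_{j\in\mathbb Z}\xi^X_j\psi_j,\qquad\rho(X)=[Q,\iota(X)].\tag{2.3}$$

**Proposition 2.2.** *The map $\rho$ is a representation of $\mathcal D$ on $F$.*

**Proof.** Let $X,Y$ be homogeneous. If an operator $A$ supercommutes with $\iota(X)$, the Jacobi identity gives $[\rho(X),A]=[\iota(X),[Q,A]]$. Taking $A=\xi^Y_j$ and $A=\psi_j$, we find
$$[\rho(X),\xi^Y_j]=\Big[\iota(X),\sum_k\theta_k\,\partial_k\xi^Y_j\Big]=\sum_k\xi^X_k\,\partial_k\xi^Y_j,$$
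$$[\rho(X),\psi_j]=[\iota(X),y_j]=-\sum_k(\partial_j\xi^X_k)\psi_k .$$
Therefore
$$[\rho(X),\iota(Y)]=\sum_{j,k}\xi^X_k(\partial_k\xi^Y_j)\psi_j-\sum_{j,k}\xi^Y_j(\partial_j\xi^X_k)\psi_k .$$

In the first sum the three factors commute, and up to fixed constants their energies are $k$, $j-k$ and $-j$. By $(*)$, only finitely many pairs $(j,k)$ contribute on a given vector. The same holds for the second sum, so we may interchange the names $j$ and $k$ in it. Lemma 2.1 then gives
$$[\rho(X),\iota(Y)]=\iota([X,Y]).$$

The summands of $Q$ anticommute and have square zero. Thus $Q^2=0$, and consequently $[\rho(X),Q]=0$. It follows that
$$[\rho(X),\rho(Y)]=\big[Q,[\rho(X),\iota(Y)]\big]=\big[Q,\iota([X,Y])\big]=\rho([X,Y]).\qquad∎$$

## 3. An upper bound for the weight multiplicities.

Let $F^\ell\subset F$ be spanned by the monomials in which the number of $\theta$'s minus the number of $\psi$'s is $\ell$. By (2.3), it is a $\mathcal D$-submodule. Let $F^\ell_{s,n}$ be its part of energy $\ell(\ell-1)/2+s$ in which $q$ has exponent $n\in\gamma+\mathbb Z$. A vector field of degree $(i,m)$ maps $F^\ell_{s,n}$ to $F^\ell_{s-i,\,n+m}$.

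**Lemma 3.1.** *Let $\ell\ge1$.*

*(a) The space $F^\ell_{s,n}$ is zero for $s<0$ and has dimension $p_3(s)$ for $s\ge0$.*

*(b) The vectors $v(n)=q^n\theta_0\theta_1\cdots\theta_{\ell-1}\in F^\ell_{0,n}$ are killed by $\mathcal D_+$. They satisfy (1.1) with $\alpha=-\ell$ and $\beta=-\alpha(\alpha+1)/2$.*

**Proof.** Let $b$ record the energy and $a$ record $\ell$. The exterior algebra is counted by the Jacobi triple product identity
$$\prod_{j\ge0}(1+ab^j)\prod_{j\ge1}(1+a^{-1}b^j)=\prod_{j\ge1}(1-b^j)^{-1}\sum_{\ell\in\mathbb Z}a^\ell\,b^{\ell(\ell-1)/2}.$$
The variables $x_j,y_{-j}$ with $j\ge1$ contribute $\prod_{j\ge1}(1-b^j)^{-2}$. This proves (a), which in turn gives $\mathcal D_+v(n)=0$.

Now let $X\in\mathcal D_0$ and write $\xi_j=\xi^X_j$. The vector $v(n)$ is killed by $\theta_k$ for $k<\ell$ and by $y_k$ for $k>0$, so $Qv(n)=0$. It is also killed by $\xi_j$ for $j<0$ and by $\psi_j$ for $j\ge\ell$. Hence
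$$\rho(X)v(n)=Q\,\iota(X)v(n)=\sum_{j=0}^{\ell-1}\sum_k\theta_k\psi_j\,y_k\xi_j\,v(n).$$
The terms with $k<j$ vanish because $\theta_kv(n)=0$. Those with $k>j$ vanish because $\xi_jv(n)$ does not involve $x_k$. Since $\theta_j\psi_jv(n)=v(n)$ for $0\le j<\ell$, we are left with
$$\rho(X)v(n)=\sum_{j=0}^{\ell-1}y_j\xi_j\,v(n).\tag{3.1}$$

For $X=t_1^md_1$ we have
$$\xi^X(z)v(n)=\exp\Big(m\sum_{j>0}x_jz^j\Big)v(n+m).$$
The term $j=0$ of (3.1) is $(n+m)v(n+m)$, and each of the others is $m\,v(n+m)$. Their sum is $(n+\ell m)v(n+m)$.

For $X=t_1^md_0$ we have
$$\xi^X(z)v(n)=-\Big(\sum_{j>0}jx_jz^j\Big)\exp\Big(m\sum_{j>0}x_jz^j\Big)v(n+m).$$
The $j$-th term of (3.1) is $-j\,v(n+m)$, and the sum is $-\frac{\ell(\ell-1)}2v(n+m)$. ∎

We now pass from negative integers to general $\alpha$.

**Proposition 3.2.** *Let $\alpha\ne0,-1$ and $\beta=-\alpha(\alpha+1)/2$. The component of $L_{\mathcal D}(\alpha,\beta,\gamma)$ of depth $s$ and weight $n$ has dimension at most $p_3(s)$.*

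**Proof.** Suppose that the vectors $u_j^-v(n-m_j)$, $j=1,\dots,r$, are linearly independent in $L_{\mathcal D}(\alpha,\beta,\gamma)$, where $u^-_j\in U(\mathcal D_-)$ has degree $(-s,m_j)$. We must show that $r\le p_3(s)$.

If a vector of depth $s$ is killed by all elements of $U(\mathcal D_+)$ of degree $s$ in $t_0$, then by the PBW theorem the submodule it generates has zero intersection with $T$. Such a vector is zero. We can therefore choose $u_1^+,\dots,u_r^+\in U(\mathcal D_+)$, with $u_i^+$ of some degree $(s,k_i)$, so that the matrix $G$ defined by
$$u_i^+u_j^-v(n-m_j)=G_{ij}\,v(n+k_i)\tag{3.2}$$
is invertible.

By the PBW theorem again, $u_i^+u_j^-\in U(\mathcal D_0)+U(\mathcal D)\mathcal D_+$. Hence (1.1) gives polynomials $G_{ij}(a)$ with the following property: for each $a\in\mathbb C$, formula (3.2) holds with coefficients $G_{ij}(a)$ in *every* $\mathcal D$-module containing a copy of $T(a,-a(a+1)/2,\gamma)$ killed by $\mathcal D_+$.

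The polynomial $\det G(a)$ does not vanish at $a=\alpha$. So it does not vanish at $a=-\ell$ for some integer $\ell\ge1$. By Lemma 3.1(b), the $r$ vectors $u_j^-v(n-m_j)\in F^\ell_{s,n}$ are then linearly independent, and Lemma 3.1(a) gives $r\le p_3(s)$. ∎

## 4. Casimir operators and the loop subalgebra.

The algebra $\mathcal L_0\cong sl_2(\mathbb C)$ has the symmetric invariant tensor
$$\sum_ia_i\otimes a^i=e_0\otimes e_0-\tfrac12(e_1\otimes e_{-1}+e_{-1}\otimes e_1).$$
The Casimir element $C=\sum_ia_ia^i=e_0(e_0+1)-e_{-1}e_1$ acts by $2$ on the adjoint module. By (1.1), it acts by $\alpha(\alpha+1)$ on $T$.

**Lemma 4.1.** *On each graded component of $M_{\mathcal L}(\alpha,\gamma)$, every eigenvalue of $C$ has the form $\alpha(\alpha+1)+k(k-1-2\alpha)$ with $k\in\mathbb Z$.*

**Proof.** We use the Borel subalgebra of vector fields vanishing at $t_1=1$, which also appears in [BMZ, Section 4]. Put
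$$h=\tfrac12(e_1-e_{-1}),\qquad e=\tfrac12(e_1+e_{-1})-e_0.$$
Then $[h,e]=e$ and $[e_0,e]=h$, so
$$C=e_0^2+h^2-(e+e_0)^2=h(h-1)-e(e+2e_0).\tag{4.1}$$

The subspace of depth $s$ is the $\mathcal L_0$-module $E\otimes T$, where $E$ is the part of $U(\mathcal L_-)$ of degree $-s$ in $t_0$, with the adjoint action. The space $E$ is finite-dimensional. As $\operatorname{ad}h$ has eigenvalues $0,\pm1$ on $\mathcal L_0$, the element $h$ is diagonalizable on $E$ with integer eigenvalues.

Define $\pi:E\otimes T\to E$ by $\pi(u\otimes v(n))=u$ for all $n$. This map is bijective on each weight space, and (1.1) gives
$$\pi e=e\pi,\qquad \pi h=(h-\alpha)\pi.$$
By (4.1), it identifies the action of $C$ on the space of weight $n$ with the operator
$$(h-\alpha)(h-\alpha-1)-e(e+2n)$$
on $E$. Since $e$ raises the eigenvalues of $h$, this operator is triangular. Its diagonal entries are $(k-\alpha)(k-\alpha-1)$ with $k\in\mathbb Z$, as required. ∎

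**Proposition 4.2.** *If $\alpha\notin\mathbb Q$, every non-zero $\mathcal L$-submodule of $M_{\mathcal L}(\alpha,\gamma)$ has non-zero intersection with $T$.*

**Proof.** For $b\in\mathcal L_0$ write $b(j)=t_0^jb$. Consider the Sugawara operator
$$S=C+2\sum_{j\ge1}\sum_ia_i(-j)a^i(j),$$
which is a finite sum on each vector. To compute it, fix $b$ and put
$$Z(k,j)=\sum_i[a_i,b](k)\,a^i(j)=-\sum_ia_i(k)\,[a^i,b](j),$$
the two expressions being equal by invariance. Then
$$\Big[\sum_ia_i(-j)a^i(j),\,b(-1)\Big]=Z(-j-1,j)-Z(-j,j-1).$$
The sum over $j$ telescopes, and we get
$$[S,b(-1)]=-Z(-1,0)-Z(0,-1)=\sum_i[a_i,[a^i,b]](-1)=2\,b(-1).$$
The elements $b(-1)$ generate $\mathcal L_-$. Hence $S$ acts at depth $s$ by the scalar $\alpha(\alpha+1)+2s$.

A non-zero submodule is stable under $S$ and $e_0$, so it is graded. Choose in it a non-zero homogeneous vector $w$ of the smallest depth $s$. Then $\mathcal L_+w=0$, and so $Cw=Sw$. By Lemma 4.1,
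$$2s=k(k-1-2\alpha)$$
for some integer $k$. Since $\alpha\notin\mathbb Q$, we have $k=0$. Thus $s=0$ and $w\in T$. ∎

**Proof of Theorem 1.1.** Let $V=L_{\mathcal D}(\alpha,\beta,\gamma)$. The identity map of $T$ extends to a graded homomorphism of $\mathcal L$-modules
$$M_{\mathcal L}(\alpha,\gamma)\to V.$$
Its kernel has zero intersection with $T$, so it is injective by Proposition 4.2. At depth $s$ and weight $n$ the source has dimension $p_3(s)$, and by Proposition 3.2 the target has dimension at most $p_3(s)$. The map is therefore an isomorphism.

By Proposition 4.2, any non-zero $\mathcal H$-submodule of $V$ now meets $T$ non-trivially. As $T$ is simple over $\mathcal H_0$, the submodule contains $T$, and hence contains $U(\mathcal L_-)T=V$. So $V$ is simple over $\mathcal H$. The graded homomorphism $M_{\mathcal H}(T)\to V$ is thus surjective, and its kernel is the largest proper graded submodule. This gives $V\cong L_{\mathcal H}(\alpha,\gamma)$. ∎

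**Proof of Corollary 1.2.** Part (a) follows from the theorem and (0.2).

For (b), if $T$ is simple over $\mathcal L_0$, then $M_{\mathcal L}(\alpha,\gamma)$ is simple by Proposition 4.2. Conversely, a proper non-zero $\mathcal L_0$-submodule $T'\subset T$ gives a proper non-zero submodule $U(\mathcal L_-)\otimes T'$. Finally, $e_{\pm1}v(n)=(n\mp\alpha)v(n\pm1)$, so $T$ is simple over $\mathcal L_0$ exactly when neither $\alpha$ nor $-\alpha$ lies in $\gamma+\mathbb Z$. ∎
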